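\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{xcolor}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\scrP}{\mathscr{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rstr}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

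\begin{document}

\baselineskip=17pt

\title[Surjections from square onto power]{Surjections from square onto power\\ at every singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved in $\ZF$ that an infinite set $A$ whose square maps onto $2^A$ has a singular
Lindenbaum number, and that consistently every singular cardinal arises in this way.
It is also consistent with $\ZF+\DC$ that every set is included in an infinite set $A$ whose
square maps onto $A^A$, and consistent with $\ZF$ that $3^B$ maps onto $2^{2^B}$ for some infinite set~$B$.
\end{abstract}

\subjclass[2010]{Primary 03E35; Secondary 03E10, 03E25}

\keywords{dual Specker problem, Lindenbaum number, symmetric extension, permutation model, dependent choice}

\maketitle

\section{Introduction}

We write $\scrP(A)$ or $2^A$ for the power set of a set $A$, $[A]^2$ for the set of its
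two-element subsets, and $A^B$ for the set of functions from $B$ to $A$.
Cardinals are initial ordinals. The \emph{Lindenbaum number} $\aleph^*(A)$ is the least nonzero
ordinal onto which $A$ cannot be mapped. By $\AC_\rho$ we mean choice for families indexed by $\rho$,
and by $\DC_{<\kappa}$ dependent choice of every length below $\kappa$; so $\DC_{<\omega_1}$ is the
usual principle $\DC$. Let us call $A$ \emph{exceptional} if it is infinite and $A^2$ maps onto $\scrP(A)$.

In~\cite{Specker1954}, Specker shows in $\ZF$ that the power set of an infinite set never injects into its square.
In~\cite{Truss1973}, Truss poses the dual problem: does $\ZF$ rule out exceptional sets?
In~\cite{PengShen2022}, Peng and Shen show that it does rule out surjections from $\omega\times A$ onto $\scrP(A)$
for infinite $A$. In~\cite{PengShenWu2022}, however, Peng, Shen, and Wu settle the problem negatively,
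by means of a permutation model with an infinite set $A$ for which $[A]^2$ maps onto $\scrP(A)$.
Later, Glazer~\cite{Glazer2023} finds an exceptional set in the Feferman--Levy model;
it is a surjective image of $\mathbb{R}$ and has Lindenbaum number $\aleph_1$
(we rely on the account in \cite[Section~2.1]{RyanSmith2025}).
Countable choice fails in both models. This leaves the questions of how much choice
exceptional sets tolerate, and of how widespread they can be.

In this paper, we first prove in $\ZF$ (Theorem~\ref{thm:zf}) that
\begin{equation}\label{eq:nec}
\text{if $A$ is exceptional, then $\aleph^*(A)$ is singular and $\AC_{\cf(\aleph^*(A))}$ fails.}
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that everything \eqref{eq:nec} allows can happen at once.
Given an infinite regular cardinal $\kappa$, we build a model of $\ZF+\DC_{<\kappa}$ in which
\begin{itemize}[leftmargin=*]
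\item the Lindenbaum numbers of exceptional sets are exactly the singular cardinals of cofinality at least $\kappa$;
\item every set is a subset of an exceptional set;
\item some set of reals is exceptional.
\end{itemize}
For the sets $A$ that witness these statements, $[A]^2$ maps even onto $A^A$.
When $\kappa=\omega$, the witnesses for the first and third statements are Dedekind finite.
Finally, we show in another model that a power set can be exceptional (Theorem~\ref{thm:power}).
As a result, Cantor's theorem that $2^B$ does not map onto $2^{2^B}$ may fail for an infinite set $B$
as soon as $2^B$ is replaced by $3^B$.

Both constructions start from the idea of~\cite{PengShenWu2022}: arrange a set in homogeneous levels,
and let the pairs in each level code information about the lower ones.

\section{Symmetric extensions and permutation models}

For background, see \cite[Chaps.~14 and~15]{Jech2003} and \cite[Chaps.~4--6]{Jech1973}.
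Let $\kappa$ be an infinite regular cardinal, and let $\calG$ be a group of permutations of a set $\Omega$
which also acts by automorphisms on a forcing $\bbP$, and hence on $\bbP$-names.
A \emph{support} of a name $\tau$ is a set $E\subseteq\Omega$ with $|E|<\kappa$ such that $\pi\tau=\tau$
whenever $\pi\in\calG$ fixes $E$ pointwise. A name is \emph{hereditarily symmetric} if it and all names
occurring hereditarily in it have supports. The values of these names under a generic filter form a transitive
model of $\ZF$ that includes the ground model. By the symmetry lemma, $p\Vdash\varphi(\tau)$ if and only if
$\pi p\Vdash\varphi(\pi\tau)$. For a set $\calX$ of names, $\calX^\bullet$ denotes the canonical name for the set of
their values, and $\langle\tau,\tau'\rangle^\bullet$ denotes the canonical name for an ordered pair.

Similarly, suppose that $\calG$ permutes the atoms of a model of $\mathsf{ZFA}+\AC$, and that $\Omega$ is a
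$\calG$-invariant set containing all atoms. The sets that hereditarily have finite supports in $\Omega$
form a permutation model. The Jech--Sochor theorem \cite[Theorem~6.1]{Jech1973} reproduces
any prescribed number of iterated power sets of the set of atoms of this model inside a model of $\ZF$.

\section{A necessary condition}

In this section, we work in $\ZF$ and prove \eqref{eq:nec}. The first lemma is folklore.

\begin{lemma}\label{lem:prod}
Let $\lambda$ be an infinite regular cardinal. If $\aleph^*(X)\leqslant\lambda$ and $\aleph^*(Y)\leqslant\lambda$,
then every partial function from $X\times Y$ to $\lambda$ is bounded.
\end{lemma}
\begin{proof}
Unbounded subsets of $\lambda$ have order type $\lambda$, so all partial functions from $X$ or from $Y$ to $\lambda$
are bounded. Given a partial function $f$ from $X\times Y$ to $\lambda$, the map $x\mapsto\sup f[\{x\}\times Y]$
therefore takes its values in $\lambda$, and is itself bounded.
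\end{proof}

Peng has shown that $\aleph^*(A\times\mu)=\max(\aleph^*(A),\mu^+)$ for infinite $A$ and $\mu$.
This result is unpublished and is reported in \cite[Section~2.1]{RyanSmith2025}.
We need an explicit form of it, which for $\mu=\omega$ is \cite[Lemma~3.6]{PengShen2022}.
Here ``explicitly'' means by a class function defined without parameters.
We use the theorem of Erd\H{o}s and Tarski~\cite{ErdosTarski1943} (cf.~\cite[Theorem~7.15]{Jech2003}):
in $\ZFC$, if $\nu$ is singular and a Boolean algebra has antichains of all sizes below $\nu$,
then it has an antichain of size $\nu$.

\begin{lemma}\label{lem:glue}
From a set $A$, an infinite cardinal $\mu$, an ordinal $\alpha\geqslant\mu^+$, and a sequence
$\langle g_\xi\rangle_{\xi<\mu}$ of partial functions from $A$ to $\alpha$ whose ranges cover $\alpha$,
a surjection from $A$ onto $\alpha$ can be defined explicitly.
\end{lemma}
\begin{proof}
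Consider the Boolean terms in variables $v_{\xi,\beta}$ ($\xi<\mu$, $\beta<\alpha$); they form a set in $L$.
Evaluate them in $\scrP(A)$ by giving $v_{\xi,\beta}$ the value $g_\xi^{-1}[\{\beta\}]$, and let $z$ be the set
of terms whose value is empty. The model $L[z]$ of $\ZFC$ contains $z$. Hence it contains the Boolean algebra $\frB$ of
terms modulo equality of values, and the sequence of sets
\[
R_\xi=\ran(g_\xi)=\{\beta<\alpha\mid v_{\xi,\beta}\notin z\}\qquad(\xi<\mu).
\]
Let $\nu$ be the cardinality of $\alpha$ in $L[z]$. Since $\alpha\geqslant\mu^+$, we have $\nu>\mu$.

Argue in $L[z]$. The sets $R_\xi$ cover $\alpha$, so $\nu=\sup_{\xi<\mu}|R_\xi|$.
For each $\xi$, the variables $v_{\xi,\beta}$ ($\beta\in R_\xi$) give an antichain of $\frB$ of size $|R_\xi|$.
If the supremum is attained, then $\frB$ has an antichain of size $\nu$. If not, then $\cf(\nu)\leqslant\mu<\nu$,
and the Erd\H{o}s--Tarski theorem gives the same conclusion.

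Now take the first $\alpha$-sequence of pairwise disjoint nonzero elements of $\frB$ in the canonical well-ordering of $L[z]$.
Its values are pairwise disjoint nonempty sets $A_\beta\subseteq A$ ($\beta<\alpha$).
Send the members of $A_\beta$ to $\beta$, and the remaining members of $A$ to $0$.
\end{proof}

The following proof ends with a recursion of the kind used in \cite{Specker1954,PengShen2022}.

\begin{theorem}\label{thm:zf}
If $A$ is exceptional, then $\lambda=\aleph^*(A)$ is singular and $\AC_{\cf(\lambda)}$ fails.
\end{theorem}
\begin{proof}
Let $\Phi$ map $A^2$ onto $\scrP(A)$, and suppose that the infinite cardinal $\lambda$ is regular.
By Lemma~\ref{lem:prod}, $\aleph^*(\scrP(A))\leqslant\aleph^*(A^2)\leqslant\lambda$.
Counting the elements of finite subsets shows that $\scrP(A)$ maps onto $\omega$, so $\lambda>\omega$.
If $\nu<\lambda$ is an infinite cardinal, then $\scrP(\nu)$ injects into $\scrP(A)$ and maps onto $\nu^+$,
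so $\nu^+<\lambda$.

Call the sets $\Phi[\{b\}\times A]$ ($b\in A$) \emph{rows}. Every subset of a row has the form $\Phi[\{b\}\times C]$
with $C\subseteq A$, and if it is well-orderable, then its cardinality is below $\lambda$.
Apply Lemma~\ref{lem:prod} to the partial function
\[
\langle b,C\rangle\mapsto\bigl|\Phi[\{b\}\times C]\bigr|
\]
on $A\times\scrP(A)$, defined when this set is well-orderable. We obtain an infinite cardinal $\mu<\lambda$ such that
all well-orderable subsets of rows have cardinality less than $\mu$.

Since $\mu^+<\lambda$, there is an injection from $\mu^+$ into $\scrP(A)$. We prolong it recursively to an injection $H$
defined on all ordinals. Let $\alpha\geqslant\mu^+$, and suppose that $H\rstr\alpha$ is given and injective.
For each $b\in A$, the set
\[
\{\beta<\alpha\mid H(\beta)\in\Phi[\{b\}\times A]\}
\]
has order type less than $\mu$. Let $g_\xi(b)$ be its $\xi$th element, if there is one.
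As $\Phi$ is onto, the ranges of the $g_\xi$ ($\xi<\mu$) cover $\alpha$, and Lemma~\ref{lem:glue} explicitly yields
a surjection $g$ from $A$ onto $\alpha$. Put
\[
H(\alpha)=\{x\in A\mid x\notin H(g(x))\}.
\]
This set differs from $H(\beta)$ for all $\beta<\alpha$. The recursion thus contradicts Hartogs' theorem,
and so $\lambda$ is singular.

Let $\rho=\cf(\lambda)$, and let $\langle\delta_\xi\rangle_{\xi<\rho}$ be a cofinal sequence of nonzero ordinals in $\lambda$.
Under $\AC_\rho$ we could choose surjections $g_\xi$ from $A$ onto $\delta_\xi$.
Since $\lambda\geqslant\rho^+$, Lemma~\ref{lem:glue} would then map $A$ onto $\lambda$, which is impossible.
\end{proof}

\section{A new symmetric extension}

In this section, we construct the model announced in the introduction.
Let $M$ be a countable transitive model of $\ZFC+V=L$. In $M$, fix a singular cardinal $\lambda_0$ and an infinite
regular cardinal $\kappa\leqslant\cf(\lambda_0)$. All definitions that do not mention the generic filter are made in $M$.
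The plan is the following.

We set up one level for each cardinal $\mu\geqslant\kappa$. Each pair of points of a level is colored by an ordinal together with
a short sequence of objects from lower levels. An Easton product attaches generic sets to all these objects.
For a singular $\lambda$, the set $A$ collects the generic sets on a cofinal set of levels below $\lambda$.
We show that a function from $A$ to $A$ has a name of a special form, supported below $\lambda$,
and that each support carries fewer than $\lambda$ such names. A color can therefore specify a function:
its sequence lists the support and its ordinal selects the name.
Since the colors do not depend on $\lambda$, one structure serves all $\lambda$ simultaneously.
The use of sets of Cohen sets in place of atoms goes back to Jech and Sochor.
For another class-length construction with prescribed Lindenbaum numbers, see~\cite{KaragilaRyanSmith2023}.

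A \emph{level} is a cardinal $\mu\geqslant\kappa$. The \emph{points} of level $\mu$ are the members of
$I_\mu=\mu^+\setminus\mu$, and the \emph{indices} of level $\mu$ are the members of $I_\mu\times\mu^+$.
For a point $i$ let $\bar\imath=i$. For an index $u=\langle i,\xi\rangle$ let $\bar u=i$; we say that $u$ lies \emph{over} $i$.
Let $\Omega_\mu$ be the set of all points and indices of levels less than $\mu$.
Thus $\Omega_\kappa=\varnothing$ and $|\Omega_\mu|\leqslant\mu$. The set of \emph{colors} of level $\mu$ is
\[
C_\mu=(\Omega_\mu)^{<\kappa}\times\mu.
\]
The next lemma is a variant of \cite[Lemma~3.1]{PengShenWu2022}.

\begin{lemma}\label{lem:color}
For every level $\mu$, there is a function $h_\mu:[I_\mu]^2\to C_\mu$ with the following property:
whenever $D\subseteq I_\mu$, $|D|\leqslant\mu$, and $g:D\to C_\mu$, there are $\mu^+$ many $j\in I_\mu\setminus D$
such that $h_\mu(\{i,j\})=g(i)$ for all $i\in D$.
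\end{lemma}
\begin{proof}
By $\mathsf{GCH}$, there are $\mu^+$ such functions $g$. List them as $\langle g_j\rangle_{j\in I_\mu}$, each occurring
cofinally often. For $i<j$, let $h_\mu(\{i,j\})=g_j(i)$ if $i\in\dom(g_j)$, and let $h_\mu(\{i,j\})=\langle\varnothing,0\rangle$ otherwise.
This works because each $D$ is bounded in $\mu^+$.
\end{proof}

Take the $<_L$-least such $h_\mu$ for each $\mu$, and write $h$ for their union. Note that $h_\mu$ is onto $C_\mu$.
A set $E$ of points and indices is
\begin{itemize}[leftmargin=*]
\item \emph{small} if $|E|<\kappa$;
\item \emph{thin} if it has at most $\mu$ members of each level $\mu$;
\item \emph{closed} if $\bar u\in E$ for all $u\in E$, and $\ran(s)\subseteq E$ whenever
$h(\{i,j\})=\langle s,\gamma\rangle$ for two points $i,j\in E$ of the same level.
\end{itemize}

\begin{lemma}\label{lem:closure}
For every level $\eta$, each small set $E\subseteq\Omega_\eta$ is included in a small closed subset of $\Omega_\eta$.
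\end{lemma}
\begin{proof}
If $\kappa>\omega$, close $E$ in $\omega$ steps. If $\kappa=\omega$, use induction on $\eta$.
We may assume that $E\neq\varnothing$ and that $\bar u\in E$ for all $u\in E$. Let $\mu<\eta$ be the highest level that meets $E$.
By induction, some finite closed $F\subseteq\Omega_\mu$ includes $E\cap\Omega_\mu$ and the ranges of the
sequences in the colors of pairs from $E\cap I_\mu$. Then $E\cup F$ is closed.
\end{proof}

For a level $\eta$, let $\calG_\eta$ be the group of those permutations $\pi$ of $\Omega_\eta$ which preserve levels,
send points to points and indices to indices, commute with $u\mapsto\bar u$, and satisfy
\[
h(\{\pi i,\pi j\})=\pi h(\{i,j\})
\]
for any two points $i,j\in\Omega_\eta$ of the same level. Here $\pi\langle s,\gamma\rangle=\langle\pi\circ s,\gamma\rangle$.
For $\mu\leqslant\eta$, restriction maps $\calG_\eta$ into $\calG_\mu$.
We now adapt the back-and-forth argument of \cite[Lemmas~3.2 and~3.3]{PengShenWu2022}.

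\begin{lemma}\label{lem:hom}
Let $\mu\leqslant\eta$ be levels.
\begin{enumerate}[label=\upshape(\alph*), leftmargin=*]
\item Let $E\subseteq\Omega_\eta$ be small and closed, and let $D\subseteq\Omega_\eta$ be thin.
Every $\sigma\in\calG_\mu$ that fixes $E\cap\Omega_\mu$ pointwise extends to a $\pi\in\calG_\eta$ that fixes $E$ pointwise
and satisfies $\pi u\notin D$ for all $u\in D\setminus(E\cup\Omega_\mu)$.
\item If $\mu<\eta$ and $u,v$ are both points or both indices of level $\mu$, then some $\pi\in\calG_\eta$
fixes $\Omega_\mu$ pointwise and sends $u$ to $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe how to pass one level. Let $\sigma\in\calG_\nu$. Call a partial injection $e$ from $I_\nu$ to $I_\nu$
\emph{admissible} if $h(\{e(i),e(j)\})=\sigma h(\{i,j\})$ for all distinct $i,j\in\dom(e)$.
Suppose that $e$ is admissible and $|e|\leqslant\nu$. For $i\notin\dom(e)$, Lemma~\ref{lem:color} applied to
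$e(j)\mapsto\sigma h(\{i,j\})$ gives $\nu^+$ many values at $i$ that keep $e$ admissible.
For $i'\notin\ran(e)$, the same lemma applied to $j\mapsto\sigma^{-1}h(\{i',e(j)\})$ gives a preimage for $i'$.
Alternating these steps $\nu^+$ times, with unions at limits, we extend $e$ to an admissible permutation of $I_\nu$.
Together with arbitrary bijections from the indices over $i$ onto the indices over $e(i)$, for $i\in I_\nu$,
this permutation extends $\sigma$ to a member of $\calG_{\nu^+}$.

(a) Enlarging $D$, assume that $\bar u\in D$ for all $u\in D$. We extend $\sigma$ through the levels $\nu$ with
$\mu\leqslant\nu<\eta$, taking unions at limit cardinals. At level $\nu$, the identity on $E\cap I_\nu$ is admissible,
because $E$ is closed and $E\cap\Omega_\nu$ has been fixed pointwise. Add the points of $(D\cap I_\nu)\setminus E$ to its domain
one by one, with values outside $D$, and then complete it to an admissible permutation.
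For $i\in E\cap I_\nu$, permute the $\nu^+$ indices over $i$ so that those in $E$ are fixed and those in $D\setminus E$ leave $D$.
Over the other points, use any bijections. If an index $u\in D$ lies over a point $i\notin E$, then $i\in D$, so $\pi i\notin D$
and hence $\pi u\notin D$.

(b) Start with the identity of $\Omega_\mu$ and $e=\{\langle\bar u,\bar v\rangle\}$.
If $u,v$ are indices, choose the bijection over $\bar u$ so that it sends $u$ to $v$.
Then apply (a) with $E=D=\varnothing$.
\end{proof}

We turn to the forcing. For an index $u$ of level $\mu$, let
\[
\theta(u)=
\begin{cases}
\omega & \text{if $\mu<\lambda_0$,}\\
\mu^+  & \text{if $\mu\geqslant\lambda_0$.}
\end{cases}
\]
A condition in $\bbP$ is a function $p$ into $2$, defined on a set of pairs $\langle u,\xi\rangle$ with $u$ an index and $\xi<\theta(u)$,
such that
\[
|\{\langle u,\xi\rangle\in\dom(p)\mid\theta(u)\leqslant\rho\}|<\rho\quad\text{for every infinite regular $\rho$.}
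\]
Conditions are ordered by reverse inclusion. The set $d(p)$ of indices occurring in $p$ is thin.
Let $p\rstr E$ be the part of $p$ whose indices lie in $E$, let $\bbP\rstr E=\{p\in\bbP\mid d(p)\subseteq E\}$,
and let $\bbP_\eta=\bbP\rstr\Omega_\eta$. Then $|\bbP_\eta|\leqslant\eta^+$, and $\bbP_{\lambda_0}$ has the countable chain condition.

The class $\bbP$ is an Easton product. For each infinite regular $\rho$, its part with $\theta(u)\leqslant\rho$ is a set with the
$\rho^+$-chain condition, and the remaining part is closed under descending sequences of length $\rho$.
Let $G$ be $\bbP$-generic over $M$. We use the following standard consequences (\cite{Easton1970}; see \cite[Chap.~15]{Jech2003}).
The model $M[G]$ satisfies $\ZFC$, even in the language with predicates for $M$ and $G$.
It has the same cardinals and cofinalities as $M$. Every function in $M[G]$ from an ordinal $\beta\leqslant\kappa$ into $M$
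lies in $M[G\cap\bbP_{\lambda_0}]$.

The group $\calG_\eta$ acts on $\bbP_\eta$ by $(\pi p)(\pi u,\xi)=p(u,\xi)$. Let $\HS_\eta$ be the class of hereditarily symmetric
$\bbP_\eta$-names, with small subsets of $\Omega_\eta$ as supports. If $\mu\leqslant\eta$, then $\pi\in\calG_\eta$ acts on
$\bbP_\mu$-names as $\pi\rstr\Omega_\mu$ does. So supports remain supports, and $\HS_\mu\subseteq\HS_\eta$. Our model is
\[
N=\bigcup_\eta\{\tau^G\mid\tau\in\HS_\eta\}.
\]
As $M\subseteq N\subseteq M[G]$, it has the same cardinals and cofinalities as $M$.
The argument for dependent choice in the next lemma is of a standard kind (cf.~\cite{Karagila2019}).

\begin{lemma}\label{lem:zf}
Every $Y\in M[G]$ with $Y\subseteq N$ is included in $(\calX^\bullet)^G$ for some level $\chi$ and some
$\calG_\chi$-invariant set $\calX\subseteq\HS_\chi$ in $M$. Moreover, $N$ satisfies $\ZF+\DC_{<\kappa}$.
\end{lemma}
\begin{proof}
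By Collection in $M[G]$, there are $\chi\geqslant\lambda_0$ and $\alpha$ such that each member of $Y$ has a name in
$\HS_\chi$ of rank below $\alpha$. Let $\calX$ be the closure of the set of all such names under $\calG_\chi$.
Since $\calX^\bullet\in\HS_\chi$, this also shows that $N$ is almost universal in $M[G]$.
Being an increasing union of transitive models of $\ZF$, the class $N$ is transitive and closed under the G\"odel operations.
Hence $N\models\ZF$ by \cite[Theorem~13.9]{Jech2003}.

For $\DC_{<\kappa}$ we may assume that $\kappa>\omega$. Since $M[G]\models\AC$, it is enough to show that $N$ contains every
$f:\beta\to N$ in $M[G]$ with $\beta<\kappa$. Take $\chi\geqslant\lambda_0$ and $\calX$ as above for $Y=\ran(f)$,
and choose $t:\beta\to\calX$ in $M[G]$ with $t(\alpha)^G=f(\alpha)$ for all $\alpha<\beta$.
Then $t$ has a $\bbP_{\lambda_0}$-name $\dot t$ which is forced to be a function from $\beta$ to $\calX$.
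In $M$, choose for each $\alpha<\beta$ a maximal antichain $W_\alpha\subseteq\bbP_{\lambda_0}$ such that each $p\in W_\alpha$
decides $\dot t(\check\alpha)$, say to be $\tau_{\alpha,p}\in\calX$. Then
\[
\{\langle p,\langle\check\alpha,\tau_{\alpha,p}\rangle^\bullet\rangle\mid\alpha<\beta,\ p\in W_\alpha\}
\]
is a name for $f$. It is supported by the union of the sets $d(p)$ and of supports of the names $\tau_{\alpha,p}$.
This union is small, because each $W_\alpha$ is countable and $\kappa$ is regular and uncountable.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $E\subseteq\Omega_\eta$ be small and closed, and let $p\in\bbP_\eta$.
\begin{enumerate}[label=\upshape(\alph*), leftmargin=*]
\item For each $v\in\Omega_\eta\setminus E$, some $\pi\in\calG_\eta$ fixes $E$ pointwise, moves $v$,
and makes $\pi p$ compatible with $p$.
\item If $E$ supports $\tau_1,\dots,\tau_n$ and $p$ forces $\varphi(\tau_1,\dots,\tau_n)$ in $\bbP_\eta$, then so does $p\rstr E$.
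\end{enumerate}
\end{lemma}
\begin{proof}
Let $r\in\bbP_\eta$ extend $p\rstr E$, and let $D\subseteq\Omega_\eta$ be a thin set including $d(p)\cup d(r)$.
Take $\pi$ from Lemma~\ref{lem:hom}(a) with $\mu=\kappa$. If $u\in d(p)$ and $\pi u\in d(r)$, then $u\in E$ and so $\pi u=u$.
Hence $\pi p$ is compatible with $r$. For (a), use $r=p$ and $D=d(p)\cup\{v\}$.
For (b), note that $\pi p$ forces $\varphi(\tau_1,\dots,\tau_n)$, so no such $r$ forces its negation.
\end{proof}

For an index $u$, let
\[
\dot a_u=\bigl\{\bigl\langle\{\langle\langle u,\xi\rangle,k\rangle\},\langle\check\xi,\check k\rangle^\bullet\bigr\rangle
\bigm|\xi<\theta(u),\ k<2\bigr\},
\]
which names the generic function from $\theta(u)$ to $2$ added at $u$. For a point $i$, let
$\dot a_i=\{\dot a_u\mid u\text{ is an index over }i\}^\bullet$. In both cases $\pi\dot a_u=\dot a_{\pi u}$, so these names are
hereditarily symmetric. Write $a_u=\dot a_u^G$. By genericity, $\dot a_u\neq\dot a_v$ is forced whenever $u,v$ are
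distinct indices, and hence also whenever they are distinct points.

For the next three lemmas, fix the following data:
\begin{itemize}[leftmargin=*]
\item a singular cardinal $\lambda\geqslant\lambda_0$ with $\cf(\lambda)\geqslant\kappa$;
\item a level $\chi<\lambda$ and a $\calG_\chi$-invariant set $\calX\subseteq\HS_\chi$, possibly empty, with $|\calX|<\lambda$;
\item a set $S$ of levels in $\lambda\setminus\chi$ which is cofinal in $\lambda$ and has size $\cf(\lambda)$.
\end{itemize}
If $\lambda=\lambda_0$, let $J$ be the set of all \emph{indices} whose level is in $S$.
If $\lambda>\lambda_0$, let $J$ be the set of all \emph{points} whose level is in $S$.
In either case, $\bbP\rstr\{u\}$ is countable for every $u\in J$. Put
\[
\calA=\calX\cup\{\dot a_u\mid u\in J\},\qquad A=(\calA^\bullet)^G,\qquad Q=\bigcup_{\mu<\lambda}\bbP_\mu.
\]
The sets $\calA$ and $Q$ are $\calG_\lambda$-invariant and have size at most $\lambda$, and $A\in N$.

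A \emph{table} is a set $T\subseteq Q\times\calA\times\calA$ in $M$. It determines the name
\[
\dot T=\{\langle p,\langle\tau,\tau'\rangle^\bullet\rangle\mid\langle p,\tau,\tau'\rangle\in T\}.
\]
For a small closed $E\subseteq\Omega_\lambda$, let $\calT(E)$ be the set of tables $T$ such that:
\begin{enumerate}[label=\upshape(T\arabic*), leftmargin=*]
\item\label{T1} $\pi T=T$ for every $\pi\in\calG_\lambda$ that fixes $E$ pointwise;
\item\label{T2} if $\langle p,\tau,\dot a_v\rangle,\langle p',\tau,\dot a_{v'}\rangle\in T$, where $v,v'\in J$ and $p,p'$ are compatible, then $v=v'$;
\item\label{T3} if $\langle p,\tau,\tau'\rangle\in Q\times\calA\times\calA$ and $F$ is a small closed support of $\tau$ and $\tau'$
with $E\subseteq F\subseteq\Omega_\lambda$, then $\langle p,\tau,\tau'\rangle\in T$ if and only if $\langle p\rstr F,\tau,\tau'\rangle\in T$.
\end{enumerate}
By \ref{T1}, $\dot T\in\HS_\lambda$ for $T\in\calT(E)$. Also, each $\pi\in\calG_\lambda$ maps $\calT(E)$ onto $\calT(\pi[E])$.

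\begin{lemma}\label{lem:table}
For every $f:A\to A$ in $N$, there are a small closed $E\subseteq\Omega_\lambda$ and a $T\in\calT(E)$ such that $f=\dot T^G$.
\end{lemma}
\begin{proof}
Take $\eta\geqslant\lambda$ and a name $\dot f\in\HS_\eta$ for $f$ with a small closed support $E'\subseteq\Omega_\eta$.
In this proof, $\Vdash$ refers to $\bbP_\eta$. Let $\psi(\tau,\tau')$ be the statement
``$\dot f$ is a function and $\dot f(\tau)=\tau'$''. Put
\[
E=E'\cap\Omega_\lambda\qquad\text{and}\qquad R=\bbP\rstr(E'\setminus\Omega_\lambda).
\]
Then $E$ is closed. Since $\lambda\geqslant\lambda_0$, all indices $u\in E'\setminus\Omega_\lambda$ have $\theta(u)>\lambda$.
Hence $R$ is closed under descending sequences of length at most $\lambda$.

For each $\langle p,\tau,\tau'\rangle\in Q\times\calA\times\calA$, consider the set of $q\in R$ such that
\begin{equation}\label{eq:decide}
\text{if $p\cup q'\Vdash\psi(\tau,\tau')$ for some $q'\supseteq q$ in $R$, then $p\cup q\Vdash\psi(\tau,\tau')$.}
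\end{equation}
This set is dense and open in $R$. There are at most $\lambda$ triples and $G\cap R$ is $R$-generic over $M$,
so a single $q\in G\cap R$ satisfies \eqref{eq:decide} for all of them. Define
\[
T=\{\langle p,\tau,\tau'\rangle\in Q\times\calA\times\calA\mid p\cup q\Vdash\psi(\tau,\tau')\}.
\]

By Lemma~\ref{lem:hom}(a), a member of $\calG_\lambda$ that fixes $E$ pointwise extends to a member of $\calG_\eta$ that fixes $E'$ pointwise.
The extension fixes $q$ and $\dot f$, so \ref{T1} follows from the symmetry lemma.
In the situation of \ref{T2}, the condition $p\cup p'\cup q$ forces $\dot a_v=\dot a_{v'}$, whence $v=v'$.
Let $F$ be as in \ref{T3}. The set $F\cup E'$ is closed, since on each level it coincides with $F$ or with $E'$.
It supports $\dot f$, $\tau$, and $\tau'$, and $(p\cup q)\rstr(F\cup E')=(p\rstr F)\cup q$.
So \ref{T3} follows from Lemma~\ref{lem:restrict}(b). Thus $T\in\calT(E)$.

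Since $q\in G$, we have $\dot T^G\subseteq f$. Conversely, let $\tau,\tau'\in\calA$ and $f(\tau^G)=\tau'^G$.
Some $r\in G\cap\bbP_\eta$ with $r\supseteq q$ forces $\psi(\tau,\tau')$. Choose $F$ as in \ref{T3}, and put
$p=r\rstr F$ and $q'=r\rstr(E'\setminus\Omega_\lambda)$. Since $|F|<\kappa\leqslant\cf(\lambda)$, we have $p\in Q$.
By Lemma~\ref{lem:restrict}(b), $p\cup q'\Vdash\psi(\tau,\tau')$, and so $\langle p,\tau,\tau'\rangle\in T$ by \eqref{eq:decide}.
As $p\in G$, it follows that $\langle\tau^G,\tau'^G\rangle\in\dot T^G$.
\end{proof}

\begin{lemma}\label{lem:count}
For every small closed $E\subseteq\Omega_\lambda$, we have $|\calT(E)|<\lambda$.
\end{lemma}
\begin{proof}
Choose a level $\mu$ with $\chi\leqslant\mu<\lambda$ such that $E\subseteq\Omega_\mu$ and $|\calX|,|S|\leqslant\mu$.
The set $\calA_\mu=\calX\cup\{\dot a_u\mid u\in J\cap\Omega_\mu\}$ is included in $\HS_\mu$ and has size at most $\mu$.
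For each $\nu\in S\setminus\mu$, pick one $u_\nu\in J$ of level $\nu$. Let
\[
Z=\bigcup_{\nu\in S\setminus\mu}\bigl(\bbP\rstr(\Omega_\mu\cup\{u_\nu\})\bigr)\times(\calA_\mu\cup\{\dot a_{u_\nu}\})\times(\calA_\mu\cup\{\dot a_{u_\nu}\}).
\]
Since each $\bbP\rstr\{u_\nu\}$ is countable, $|Z|\leqslant\mu^+$. We show that a table $T\in\calT(E)$ is determined by $T\cap Z$;
this gives $|\calT(E)|\leqslant\mu^{++}<\lambda$. Let $t=\langle p,\tau,\tau'\rangle\in Q\times\calA\times\calA$.

\textsc{Case}~1. $\tau=\dot a_u$ and $\tau'=\dot a_v$ for distinct $u,v\in J\setminus\Omega_\mu$.
The set $E\cup\{u,\bar u\}$ is closed, because it has only one point on the level of $u$.
It does not contain $v$, because $u$ and $v$ are both points or both indices.
By Lemma~\ref{lem:restrict}(a), some $\pi\in\calG_\lambda$ fixes this set pointwise, moves $v$, and makes $\pi p$ compatible with $p$.
If $t\in T$, then $\langle\pi p,\dot a_u,\dot a_{\pi v}\rangle\in T$ by \ref{T1}, contrary to \ref{T2}.
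So $t$ belongs to no member of $\calT(E)$.

\textsc{Case}~2. Otherwise. Then $\tau,\tau'\in\calA_\mu\cup\{\dot a_u\}$ for some $u\in J\setminus\Omega_\mu$, say of level $\nu$.
By Lemma~\ref{lem:hom}(b), some $\pi\in\calG_\lambda$ fixes $\Omega_\mu$ pointwise and sends $u$ to $u_\nu$.
It fixes every name in $\calA_\mu$. Choose a small closed $F_0$ with $E\subseteq F_0\subseteq\Omega_\mu$ that supports
those of $\tau,\tau'$ which lie in $\calA_\mu$. Then $F=F_0\cup\{u_\nu,\bar u_\nu\}$ is a small closed support of $\pi\tau$ and $\pi\tau'$.
By \ref{T1} and \ref{T3}, for all $T\in\calT(E)$,
\[
t\in T\iff\langle(\pi p)\rstr F,\pi\tau,\pi\tau'\rangle\in T.
\]
The triple on the right lies in $Z$ and does not depend on $T$.
\end{proof}

\begin{lemma}\label{lem:surj}
In $N$, the set $[A]^2$ maps onto $A^A$ and onto $\scrP(A)$, and $\aleph^*(A)=\lambda$.
If $\calX=\varnothing$, then $\kappa$ does not inject into $A$ in $N$.
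\end{lemma}
\begin{proof}
In $M$, the group $\calG_\lambda$ acts on the set of sequences $s\in(\Omega_\lambda)^{<\kappa}$ with closed range.
Choose one $s$ from each orbit. By Lemma~\ref{lem:count}, we can list $\calT(\ran(s))$, which contains the empty table,
as $\langle T_{s,\gamma}\rangle_{\gamma<\lambda}$, with repetitions. On the rest of the orbit, define
\[
T_{\pi\circ s,\gamma}=\pi T_{s,\gamma}.
\]
This is unambiguous: if $\pi\circ s=\pi'\circ s$, then $\pi^{-1}\pi'$ fixes $\ran(s)$ pointwise, and \ref{T1} applies.
If the range of $s$ is not closed, let $T_{s,\gamma}=\varnothing$. We now have $T_{\pi c}=\pi T_c$ for all
$c\in(\Omega_\lambda)^{<\kappa}\times\lambda$ and $\pi\in\calG_\lambda$.

Let $\dot\Phi$ be the canonical name for the set of all
\[
\bigl\langle\{\dot a_u,\dot a_v\}^\bullet,\dot T_{h(\{\bar u,\bar v\})}\bigr\rangle^\bullet,
\]
where $u,v\in J$ have the same level and $\bar u\neq\bar v$. It is fixed by $\calG_\lambda$, so its value $\Phi$ lies in $N$.
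Since $u\mapsto a_u$ is injective on $J$, $\Phi$ is a function on a subset of $[A]^2$.
Let $f\in A^A\cap N$. By Lemma~\ref{lem:table}, $f=\dot T_{s,\gamma}^G$ for some $s\in(\Omega_\lambda)^{<\kappa}$ and $\gamma<\lambda$.
As $\cf(\lambda)\geqslant\kappa$, we have $\langle s,\gamma\rangle\in C_\nu=\ran(h_\nu)$ for all large enough $\nu\in S$.
Hence $f\in\ran(\Phi)$. So in $N$ a subset of $[A]^2$, and therefore $[A]^2$ itself, maps onto $A^A$.
In turn, $f\mapsto f^{-1}[\{a\}]$ maps $A^A$ onto $\scrP(A)$ for any fixed $a\in A$.

Let $\nu\in S$ and fix a point $i$ of level $\nu$. For $u\in J$ of level $\nu$ with $\bar u\neq i$, send $a_u$ to the
second coordinate of $h(\{i,\bar u\})$. This maps a subset of $A$ onto $\nu$, and the canonical name of this map has support $\{i\}$.
Hence $\aleph^*(A)\geqslant\lambda$ in $N$. If $A$ mapped onto $\lambda$ in $N$, then $\scrP(A)$, and so $[A]^2$,
would map onto $\lambda^+$. This is impossible, since $|A|\leqslant\lambda$ in $M[G]$, which has the same cardinals as $N$.

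Finally, let $\calX=\varnothing$, and let $f:\kappa\to A$ have a name $\dot f\in\HS_\eta$ with a small closed support $E$, where $\eta\geqslant\lambda$.
Suppose that $p\in\bbP_\eta$ forces that $\dot f$ is a function with $\dot f(\check\alpha)=\dot a_v$, where $v\in J\setminus E$.
With $\pi$ from Lemma~\ref{lem:restrict}(a), the condition $p\cup\pi p$ forces $\dot a_v=\dot a_{\pi v}$, a contradiction.
So $\ran(f)\subseteq\{a_v\mid v\in E\}$, and $f$ is not injective.
\end{proof}

We can now collect the properties of $N$.

\begin{theorem}\label{thm:main}
The model $N$ satisfies $\ZF+\DC_{<\kappa}$, has the same cardinals and cofinalities as $M$, and satisfies the following.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item For every singular $\lambda\geqslant\lambda_0$ with $\cf(\lambda)\geqslant\kappa$, there is a set $A$ such that
$\aleph^*(A)=\lambda$, $\kappa$ does not inject into $A$, and $[A]^2$ maps onto $A^A$ and onto $\scrP(A)$.
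For $\lambda=\lambda_0$, one can take $A\subseteq2^\omega$.
\item Every set is included in an infinite set $A$ such that $[A]^2$ maps onto $A^A$ and onto $\scrP(A)$.
\item If $\lambda_0$ is the least singular cardinal of cofinality at least $\kappa$, then the Lindenbaum numbers of exceptional sets
are exactly the singular cardinals of cofinality at least $\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:zf} and the remark before it, only (i)--(iii) remain.
For (i), apply Lemma~\ref{lem:surj} with $\chi=\kappa$ and $\calX=\varnothing$; when $\lambda=\lambda_0$, each $a_u$ with $u\in J$ belongs to $2^\omega$.
For (ii), cover the given set by some $(\calX^\bullet)^G$ as in Lemma~\ref{lem:zf}, and apply Lemma~\ref{lem:surj} with a singular $\lambda$
of cofinality $\kappa$ above $\lambda_0$, $\chi$, and $|\calX|$.
Part (iii) follows from (i) and Theorem~\ref{thm:zf}, because $\DC_{<\kappa}$ implies $\AC_\rho$ for all $\rho<\kappa$.
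\end{proof}

The choices $\langle\kappa,\lambda_0\rangle=\langle\omega,\aleph_\omega\rangle$ and
$\langle\kappa,\lambda_0\rangle=\langle\omega_1,\aleph_{\omega_1}\rangle$ give the two parts of the following corollary.

\begin{corollary}
Each of the following is consistent with $\ZF$.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=ii]
\item Every singular cardinal is the Lindenbaum number of a Dedekind finite set $A$ such that $[A]^2$ maps onto $A^A$.
\item $\DC$ holds, some set of reals is exceptional, and every set is included in an infinite set $A$ such that $[A]^2$ maps onto $A^A$.
\end{enumerate}
\end{corollary}

\section{A new permutation model}

In this section, we make a power set $\scrP(B)$ exceptional. We work in $\mathsf{ZFA}+\AC+\mathsf{GCH}$ with $\aleph_\omega$ atoms,
and we give the symbols $\Omega$, $C$, $h$, and $\calG$ new meanings.
Each level of $B$ will carry a Boolean algebra of subsets, and we color comparable pairs in this algebra instead of pairs of atoms.
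Then a single subset of $B$ carries little information, while two subsets can specify any color.

A \emph{flag} of a Boolean algebra is a pair $\{a,b\}$ with $0<a<b<1$. For a nonempty set $C$, a \emph{$C$-structure} is a tuple
$\langle\frB,X,U,h\rangle$, where $\frB$ is a Boolean algebra with $0\neq1$, $X$ is a set, $U$ assigns an ultrafilter $U_x$ of $\frB$
to each $x\in X$, and $h$ maps the flags of $\frB$ into $C$. A substructure is given by a subalgebra of $\frB$ and a subset of $X$,
with the ultrafilters and $h$ restricted accordingly. The next lemma is an instance of J\'onsson's construction of homogeneous
universal structures~\cite{Jonsson1960}.

\begin{lemma}\label{lem:ba}
If $|C|=\aleph_n$, then there is a $C$-structure $\langle\frB,X,U,h\rangle$ with $|\frB|\leqslant|X|=\aleph_{n+1}$ such that:
\begin{enumerate}[label=\upshape(\alph*), leftmargin=*]
\item $h$ is onto $C$, and each nonzero $b\in\frB$ lies in $U_x$ for infinitely many $x$;
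\item if $\sigma$ is a permutation of $C$, and $e$ is an isomorphism between finite substructures of $\langle\frB,X,U\rangle$ with
$h(e[\varphi])=\sigma(h(\varphi))$ for all flags $\varphi$ in its domain, then $e$ extends to an automorphism of $\langle\frB,X,U\rangle$
that satisfies this equation for all flags of $\frB$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that $C$-structures can be amalgamated. Let $\frS_0$ be a common substructure of $\frS_1$ and $\frS_2$, where
$\frS_k=\langle\frB_k,X_k,U^k,h^k\rangle$ and $X_1\cap X_2=X_0$. Let $W$ be the set of pairs $\langle V_1,V_2\rangle$
of ultrafilters of $\frB_1$ and $\frB_2$ that agree on $\frB_0$. Every ultrafilter of either algebra occurs in such a pair.
So $b\mapsto\{\langle V_1,V_2\rangle\in W\mid b\in V_k\}$ embeds $\frB_k$ into $\scrP(W)$ for $k=1,2$, and the two embeddings agree on $\frB_0$.
If $b_1\in\frB_1$ and $b_2\in\frB_2$ have the same image, then whether an ultrafilter of $\frB_1$ contains $b_1$ depends only on its
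trace on $\frB_0$, and so $b_1\in\frB_0$ by Stone duality. Hence $h^1$ and $h^2$ have a common extension to the flags of the
algebra generated by the two images. For $x\in X_1\cup X_2$, choose a pair in $W$ whose $k$th entry is $U^k_x$ whenever $x\in X_k$,
and let $U_x$ consist of the members of the generated algebra that contain this pair. This is the required amalgam.

Since $2^{\aleph_n}=\aleph_{n+1}$, repeated amalgamation with the usual bookkeeping gives a chain of length $\omega_{n+1}$
of $C$-structures of size at most $\aleph_n$ whose union $\frS=\langle\frB,X,U,h\rangle$ has the following extension property:
if $\frS_0$ is a substructure of a $C$-structure $\frS_1$ of size at most $\aleph_n$, then every embedding of $\frS_0$ into $\frS$
extends to $\frS_1$. This property yields (a) and $|X|=\aleph_{n+1}$.
The structure $\frS'=\langle\frB,X,U,\sigma\circ h\rangle$ has the same property, and the map $e$ in (b) is an isomorphism from a finite
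substructure of $\frS'$ onto one of $\frS$. A back-and-forth construction of length $\omega_{n+1}$ extends it to an
isomorphism from $\frS'$ onto $\frS$.
\end{proof}

By recursion on $n\in\omega$, put
\[
\Omega_n=\bigcup_{k<n}(\frB_k\cup B_k),\qquad C_n=(\Omega_n)^{<\omega}\times\omega_n,
\]
and let $\langle\frB_n,B_n,U^n,h_n\rangle$ be a $C_n$-structure as in Lemma~\ref{lem:ba}.
By part (a), we may arrange that the $B_n$ are disjoint sets of atoms, that $\frB_n$ is an algebra of subsets of $B_n$ whose
nonempty members are infinite, and that $U^n_x=\{b\in\frB_n\mid x\in b\}$. We may also assume that $B=\bigcup_nB_n$ is the set of all atoms.
Let $\calG$ be the group of permutations $\pi$ of $B$ that preserve each $B_n$ and each $\frB_n$ and satisfy
$h_n(\pi\varphi)=\pi(h_n(\varphi))$ for all $n$ and all flags $\varphi$ of $\frB_n$.
Let $\calV$ be the permutation model given by $\calG$ and finite supports in $\Omega=\bigcup_n\Omega_n$.

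Members of $\calG$ can be built level by level: the part defined on $\bigcup_{k<n}B_k$ induces a permutation $\sigma$ of $C_n$,
and Lemma~\ref{lem:ba}(b) provides the part on $B_n$.

\begin{lemma}\label{lem:subsets}
If $Y\subseteq B$ belongs to $\calV$, then each $Y\cap B_n$ has a unique representation $b_n\mathbin{\triangle}f_n$
with $b_n\in\frB_n$ and $f_n\subseteq B_n$ finite.
\end{lemma}
\begin{proof}
Let $E\subseteq\Omega$ be a finite support of $Y$. Working downward from the highest level, enlarge $E$ to a finite set such that,
for every $k$, the set $\mathfrak{E}_k=(E\cap\frB_k)\cup\{\varnothing,B_k\}$ is a subalgebra of $\frB_k$, and
$\ran(s)\subseteq E$ whenever $\langle s,\gamma\rangle$ is the color of a flag of $\mathfrak{E}_k$.

Suppose that $x,y\in B_n\setminus E$ lie in the same members of $\mathfrak{E}_n$. We build a $\pi\in\calG$ that fixes $E$ pointwise
and sends $x$ to $y$. Below level $n$, take the identity. At level $n$, extend the map that fixes $\mathfrak{E}_n$ and $E\cap B_n$ pointwise
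and sends $x$ to $y$. At a level $k>n$, extend the identity on $\mathfrak{E}_k$ and $E\cap B_k$; this is possible because the colors of
flags of $\mathfrak{E}_k$ have been fixed. It follows that $x\in Y$ if and only if $y\in Y$.
Hence $Y\cap B_n$ agrees outside $E$ with a member of $\mathfrak{E}_n$. Uniqueness holds because nonempty members of $\frB_n$ are infinite.
\end{proof}

\begin{lemma}\label{lem:few}
Each finite $E\subseteq\Omega$ supports fewer than $\aleph_\omega$ subsets of $\scrP(B)\cap\calV$.
\end{lemma}
\begin{proof}
Choose $m$ with $E\subseteq\Omega_m$. For $Y\in\scrP(B)\cap\calV$, with $b_n$ and $f_n$ as in Lemma~\ref{lem:subsets},
let the \emph{type} of $Y$ record the set $Y\cap\bigcup_{k<m}B_k$ and, for each $n\geqslant m$,
\begin{itemize}[leftmargin=*]
\item whether $b_n$ is $\varnothing$, $B_n$, or neither;
\item the numbers $|f_n\cap b_n|$ and $|f_n\setminus b_n|$.
\end{itemize}
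There are at most $2^{\aleph_m}=\aleph_{m+1}$ types. Suppose that $Y'$, with representations $b_n'\mathbin{\triangle}f_n'$, has the same type as $Y$.
For each $n\geqslant m$, there is an isomorphism from the substructure generated by $b_n$ and $f_n$ onto the one generated by $b'_n$ and $f'_n$
that sends $b_n$ to $b_n'$ and $f_n$ onto $f_n'$. The subalgebras involved have at most four elements and therefore no flags.
So Lemma~\ref{lem:ba}(b) applies whatever $\sigma$ is. Starting with the identity below level $m$, we obtain a $\pi\in\calG$
that fixes $E$ pointwise and sends $Y$ to $Y'$. Thus membership in a set supported by $E$ depends only on the type,
and there are at most $\aleph_{m+2}$ such sets.
\end{proof}

\begin{theorem}\label{thm:power}
It is consistent with $\ZF$ that, for some infinite set $B$, the set of pairs $\{Y,Z\}$ with $Y\subsetneq Z\subseteq B$
maps onto $\scrP(\scrP(B))$. In particular, $[A]^2$ can map onto $\scrP(A)$ for an infinite power set $A$.
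\end{theorem}
\begin{proof}
For one $s$ in each $\calG$-orbit of $\Omega^{<\omega}$, use Lemma~\ref{lem:few} to list the subsets of $\scrP(B)\cap\calV$
supported by $\ran(s)$ as $\langle W_{s,\gamma}\rangle_{\gamma<\omega_\omega}$. Put $W_{\pi s,\gamma}=\pi W_{s,\gamma}$ for $\pi\in\calG$;
as in Lemma~\ref{lem:surj}, this is unambiguous. Send each flag $\varphi$ of $\frB_n$ to $W_{h_n(\varphi)}$, and every other pair
of comparable members of $\scrP(B)\cap\calV$ to $\varnothing$. A flag determines its level, so this is a function.
It is fixed by $\calG$ and hence belongs to $\calV$. Every member of $\Omega^{<\omega}\times\omega_\omega$ lies in
$C_n=\ran(h_n)$ for large $n$, so the range of the function is the set $\scrP(\scrP(B))$ of $\calV$.
The statement just proved concerns only finitely many iterated power sets of $B$, so the Jech--Sochor theorem transfers it to $\ZF$.
\end{proof}

Every pair $Y\subsetneq Z$ of subsets of $B$ has the form $t^{-1}[\{0\}]\subsetneq t^{-1}[\{0,1\}]$ for some $t:B\to3$.
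This gives our last result.

\begin{corollary}
It is consistent with $\ZF$ that $3^B$ maps onto $2^{2^B}$ for some infinite set $B$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Easton1970}
W.~B. Easton, \emph{Powers of regular cardinals}, Ann. Math. Logic 1 (1970), 139--178.

\bibitem{ErdosTarski1943}
P.~Erd\H{o}s and A.~Tarski, \emph{On families of mutually exclusive sets}, Ann. of Math. (2) 44 (1943), 315--329.

\bibitem{Glazer2023}
E.~Glazer, contribution to MathOverflow, 2023, as reported in \cite[Section~2.1]{RyanSmith2025}.

\bibitem{Jech1973}
T.~Jech, \emph{The Axiom of Choice}, North-Holland, Amsterdam, 1973.

\bibitem{Jech2003}
T.~Jech, \emph{Set Theory}, 3rd millennium ed., Springer, Berlin, 2003.

\bibitem{Jonsson1960}
B.~J\'onsson, \emph{Homogeneous universal relational systems}, Math. Scand. 8 (1960), 137--142.

\bibitem{Karagila2019}
A.~Karagila, \emph{Preserving dependent choice}, Bull. Pol. Acad. Sci. Math. 67 (2019), 19--29.

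\bibitem{KaragilaRyanSmith2023}
A.~Karagila and C.~Ryan-Smith, \emph{Which pairs of cardinals can be Hartogs and Lindenbaum numbers of a set?}, arXiv:2309.11409.

\bibitem{PengShen2022}
Y.~Peng and G.~Shen, \emph{A generalized Cantor theorem in $\ZF$}, J. Symb. Log., published online 2022; arXiv:2111.00456.

\bibitem{PengShenWu2022}
Y.~Peng, G.~Shen, and L.~Wu, \emph{A surjection from square onto power}, arXiv:2207.13300.

\bibitem{RyanSmith2025}
C.~Ryan-Smith, \emph{Eccentricity, extendable choice and descending distributive forcing}, arXiv:2506.11607.

\bibitem{Specker1954}
E.~Specker, \emph{Verallgemeinerte Kontinuumshypothese und Auswahlaxiom}, Arch. Math. (Basel) 5 (1954), 332--337.

\bibitem{Truss1973}
J.~Truss, \emph{Dualisation of a result of Specker's}, J. London Math. Soc. (2) 6 (1973), 286--288.

\end{thebibliography}

\end{document}
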